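\documentclass[onecolumn,prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Directional Delocalization in 2D Tight-Binding Systems with Fully
Correlated Disorder: Rigorous Results for Single Particle Entanglement Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the $L\times L$ tight-binding model whose on-site energies form a
single sequence with power spectrum $1/k^\alpha$, laid out row by row.
Simulations of the Single Particle Entanglement Entropy (SPEE) and Single
Particle R\'enyi Entropy (SPRE) have indicated that these quantities saturate
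at $\ln 2$ for a vertical cut, saturate below $\ln 2$ for a horizontal cut, and
signal a transition at $\alpha=2$. We prove that for every $\alpha>5/3$ and
every disorder strength, the vertical-cut entropies of all but a vanishing
fraction of the eigenstates converge to $\ln2$, at a power-law rate. This cut
therefore has no transition at $\alpha=2$. For every $\alpha>1$ we prove that
the averaged horizontal-cut entropies stay strictly below $\ln 2$, with an
explicit bound, and that typical eigenstates spread over a power of $L$ columns.
The main tool is a deterministic equidistribution theorem for strips of
arbitrary width. It requires only H\"older continuity of the potential along the
strip.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Disorder can confine a quantum particle to a small part of a
sample~\cite{Anderson}. For uncorrelated disorder, scaling theory predicts that
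all states are confined in one and two dimensions~\cite{Abrahams}, and a recent
preprint reports a proof of pure point spectrum for the two-dimensional (2D)
model with independent uniform energies~\cite{OpenAI}. Spatial correlations can
change this picture. If they are anisotropic, a state can be spread evenly along
one axis and unevenly along the other.

Single particle entanglement is a natural probe of this situation. The entropy
of one particle across a cut measures how evenly its probability is shared
between the two sides~\cite{Jia}. Unlike the participation ratio, it depends on
the orientation of the cut.

De Moura and Lyra (1998) introduced chains whose energies have power spectrum
$1/k^\alpha$, and found extended states for $\alpha>2$~\cite{dML}. Kantelhardt
\emph{et al.} (2000) questioned the thermodynamic limit of this
model~\cite{Kantelhardt}. Santos Pires \emph{et al.} (2019) supported
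numerically a localization length of order $N^{\alpha-1}$ for a chain of $N$
sites with $\alpha>1$, which explains the role of $\alpha=2$ in one
dimension~\cite{Pires}. A 2D model with long-range correlations was simulated by
de Moura \emph{et al.} (2004)~\cite{dM2D}. Pouranvari (2025) computed the SPEE
and SPRE for both cuts of a square lattice filled with a de Moura--Lyra
sequence~\cite{Pouranvari}. For this \emph{fully correlated} disorder, the
vertical-cut entropies rose to $\ln2$ with increasing $\alpha$, while the
horizontal-cut entropies fell to a lower plateau. Differences between entropies
were interpreted as showing a transition at $\alpha=2$.

The closest rigorous results concern other situations. Schlag, Shubin and Wolff
(2002) and Chen (2005) bounded the localization length from below for weak,
independent on-site energies~\cite{SSW,Chen}. Lai and Yang (2026) obtained
exponential lower bounds for 2D random band matrices~\cite{LaiYang}. McKenzie
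and Sabri (2023) proved equidistribution of most eigenstates on periodic graphs,
including strips with a potential that is constant along the strip~\cite{MS}.
Directional ballistic transport is known for partially periodic
potentials~\cite{BDMY}. Denisov (2009) proved absolutely continuous spectrum for
scalar chains with square-summable variation~\cite{Denisov}. The fully
correlated model is covered by none of these. Its potential is of order one,
rough, strongly dependent and non-separable, and the number of transverse
channels grows with the sample. We know of no earlier rigorous result on its
eigenstates.

In this work we prove the directional behavior of this model in the
thermodynamic limit. Our main result, Theorem~\ref{thm:vertical}, is that the
vertical-cut entropies converge to $\ln2$ for all $\alpha>5/3$. The plateau seen
in Ref.~\cite{Pouranvari} is thus exact, and it begins strictly below
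$\alpha=2$. Theorem~\ref{thm:horizontal} shows that the horizontal cut is not
maximally entangled for any $\alpha>1$. A direct bound on the force along the
rows would give Theorem~\ref{thm:vertical} only for $\alpha>2$. We go below this
value by showing that the force largely cancels in most eigenstates.

The proof adapts three existing ideas: the commutator method for local
smoothing~\cite{Kato}, the flux in the relative coordinate used in bilinear
virial identities~\cite{PV}, and the scale-by-scale commutator bound behind
Onsager's exponent $1/3$ in fluid mechanics~\cite{CET}.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:entropy} defines
the entropies and the cuts. Section~\ref{sec:results} contains the theorems and
their proofs, first for the wave-functions and then for the entropies.
Section~\ref{sec:conclusion} lists what remains open.

\section{Model and Methodology}\label{sec:model}

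Let $L\ge4$ be even and let $N=L^2$. On the sites $(x,y)$, with $0\le x,y\le L-1$
and periodic boundary conditions, the Hamiltonian is
\begin{equation}\label{eq:H}
(H\psi)(x,y)=-\sum_{\pm}\big[\psi(x\pm1,y)+\psi(x,y\pm1)\big]
+\epsilon_{x+Ly}\,\psi(x,y).
\end{equation}
We write $\psi_1,\dots,\psi_N$ for any orthonormal eigenbasis and $E_j$ for the
energies. All results hold for every choice of basis within degenerate levels.

\subsection{Randomness Structure}

Let $\phi_1,\phi_2,\dots$ be independent and uniform on $[0,2\pi)$, and let
$a_k=k^{-\alpha/2}$. For a fixed disorder strength $\sigma>0$, define
\begin{equation}\label{eq:eps}
u_n=\sum_{k=1}^{N}a_k\cos\Big(\frac{2\pi kn}{N}+\phi_k\Big),
\qquad
\epsilon_n=\sigma\,\frac{u_n-\bar u}{s_N},
\end{equation}
where $\bar u$ and $s_N^2$ are the mean and variance of $u_0,\dots,u_{N-1}$.

This is the fully correlated disorder of Ref.~\cite{Pouranvari}, with two
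conventions made explicit. First, the variance is fixed as in Ref.~\cite{dML}.
Without this rescaling, the formula of Ref.~\cite{Pouranvari} has a variance
growing like $N^{\alpha-1}$ for $\alpha>1$. Second, the lattice is filled row by
row. Filling it column by column would exchange the two cuts. The row-wise
disorder also considered in Ref.~\cite{Pouranvari} separates into
one-dimensional problems, and we do not treat it here.

\begin{lemma}\label{lem:holder}
Let $\alpha>1$ and $0<\beta<\min\{1,(\alpha-1)/2\}$. Then
$s_N^2\to\zeta(\alpha)/2$ uniformly in the phases. Almost surely, for all large
$L$,
\begin{equation}\label{eq:holder}
|\epsilon_{n+m}-\epsilon_n|\le 2\sigma\,(m/N)^\beta
\qquad\text{for all } n \text{ and all } 1\le m\le L .
\end{equation}
\end{lemma}

\begin{proof}
Parseval's identity gives
\[
s_N^2=\frac12\sum_{k=1}^{N-1}a_k^2
+\frac12\sum_{k=1}^{N-1}a_ka_{N-k}\cos(\phi_k+\phi_{N-k}).
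\]
By Cauchy--Schwarz, the second sum is at most
$2\zeta(\alpha)^{1/2}(\sum_{k\ge N/2}a_k^2)^{1/2}$ in modulus, which tends to
zero. In particular $s_N\ge1/2$ for large $L$.

Choose $\beta<\beta'<\min\{1,(\alpha-1)/2\}$. The difference $u_{n+m}-u_n$ is a
sum of independent centered terms. The $k$th is bounded by
$2a_k(2\pi km/N)^{\beta'}$, and the squares of these bounds sum to at most
$C(m/N)^{2\beta'}$. Since $N/m\ge L$, Hoeffding's inequality gives
\[
\mathbb P\big(|u_{n+m}-u_n|>(m/N)^\beta\big)\le2\exp(-cL^{2(\beta'-\beta)}).
\]
Take a union bound over the $L^3$ pairs $(n \bmod N,\,m)$ and apply the
Borel--Cantelli lemma.
\end{proof}

\section{Single Particle Entanglement Entropy and R\'enyi Entropy}
\label{sec:entropy}

\subsection{SPEE and SPRE}

If a particle lies in a subsystem with probability $p$, the reduced density
matrix in the occupation basis has eigenvalues $p$ and $1-p$. The SPRE of order
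$q\in(0,\infty)$ is
\begin{equation}
S_q(p)=\frac{1}{1-q}\ln\big[p^q+(1-p)^q\big].
\end{equation}
Its limit at $q=1$ is the SPEE, $S_1(p)=-p\ln p-(1-p)\ln(1-p)$. We shall use
\begin{equation}\label{eq:pinsker}
2\min\{q,1\}\,\big(p-\tfrac12\big)^2\le\ln2-S_q(p)\le C_q\big(p-\tfrac12\big)^2 .
\end{equation}
The middle expression is the R\'enyi divergence from the uniform law, and the
lower bound is Pinsker's inequality for that divergence~\cite{vEH}. The upper
bound holds because $S_q$ is nonnegative, and is smooth and symmetric near
$p=1/2$.

\subsection{Horizontal and Vertical Cuts}

The weights of $\psi_j$ in the left half and in the lower half are
\begin{equation}
P_j=\sum_{x<L/2}\sum_y|\psi_j(x,y)|^2,\qquad
Q_j=\sum_x\sum_{y<L/2}|\psi_j(x,y)|^2 .
\end{equation}
The vertical cut has entropy $S_q(P_j)$ and probes the spread along the rows.
The horizontal cut has entropy $S_q(Q_j)$ and probes the spread across them.

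\section{Results and Discussion}\label{sec:results}

\subsection{Wave-function Profile Along the Rows}

We treat each column as one site with $d$ internal states. Consider a Hermitian
operator $H$ on $\ell^2(\{0,\dots,L-1\};\mathbb C^d)$ such that
\begin{equation}\label{eq:strip}
(H\psi)(x)=-\psi(x+1)-\psi(x-1)+B(x)\psi(x),\qquad 1\le x\le L-2 .
\end{equation}
The boundary conditions are arbitrary. The Hermitian $d\times d$ matrices $B(x)$
are assumed to satisfy, in operator norm,
\begin{equation}\label{eq:B}
\|B(x)-B(x')\|\le\lambda|x-x'|^\beta,\qquad 0\le x,x'\le L-1 .
\end{equation}
They need not be small and need not commute.

For a function $F$ of $x$, define the seminorm
\begin{equation}\label{eq:N}
\cN(F)=\Big(\frac1{Ld}\sum_{j}|\langle\psi_j,F\psi_j\rangle|^2\Big)^{1/2}
\le\Big(\frac1L\sum_{x=0}^{L-1}|F(x)|^2\Big)^{1/2},
\end{equation}
where $j$ runs over an orthonormal eigenbasis of $H$. The inequality holds
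because the diagonal of a matrix has smaller Hilbert--Schmidt norm than the
matrix.

\begin{theorem}\label{thm:strip}
Assume \eqref{eq:strip} and \eqref{eq:B} with $0<\beta<1/2$ and $\beta\ne1/3$,
and put
\begin{equation}
\Delta=\lambda^{3/2}\big(1+L^{(3\beta-1)/2}\big).
\end{equation}
Let $R\ge1$. Let $G$ be a complex $C^2$ function supported in $[2R,L-1-2R]$,
with $|G^{(n)}|\le C_0R^{-n}$ for $n=0,1,2$. Then for every $0<\delta\le1$,
\begin{equation}\label{eq:main}
\cN(G')\le C\Big[\delta^{1/2}\|G'\|_\infty
+\delta^{-5/2}\big(\Delta+R^{-3/2}\big)\Big].
\end{equation}
The constant $C$ depends only on $\beta$ and $C_0$. In particular, it is
independent of $d$ and of the size of $B$.
\end{theorem}

The theorem says that most eigenstates have a flat profile on large scales $R$
with $R\Delta\ll1$. The parameter $\delta$ discards states that move slowly
along the strip. We prove the theorem after two lemmas.

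\subsubsection{The Flux in the Relative Coordinate}

Extend $B$ to $\mathbb Z$ by replacing $x$ with $\max\{0,\,L-1-|x-L+1|\}$. This
map is $1$-Lipschitz and fixes $0,\dots,L-1$. The extension therefore satisfies
\begin{equation}
\|B(x)-B(x')\|\le\omega(|x-x'|),\qquad \omega(t)=\lambda\min\{t,L\}^\beta ,
\end{equation}
and $D=B-B(0)$ is supported on fewer than $2L$ sites. Note that
$\omega(bt)\le b\,\omega(t)$ for $b\ge1$.

On $\ell^2(\mathbb Z;\mathbb C^d)$ let $(T\psi)(x)=\psi(x+1)$, and define the
extended Hamiltonian and the velocity by
\begin{equation}
h=-(T+T^*)+B,\qquad v=i(T^*-T).
\end{equation}
In momentum space $v=2\sin k$. The force $[v,B]$ has norm at most $2\lambda$.

We work in the space of Hilbert--Schmidt operators, with inner product
$\langle Y,Z\rangle=\tr Y^*Z$ and norm $\|\cdot\|_2$. On it,
$\cL=[h,\cdot\,]$ and $\cV=[v,\cdot\,]$ are bounded and self-adjoint. Let $Z_r$
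be the part of $Z$ consisting of the blocks $Z(x,x')$ with $x-x'=r$.

\begin{lemma}\label{lem:flux}
Every Hilbert--Schmidt operator $Z$ satisfies
$|\mathrm{Re}\langle Z_0,\cV Z\rangle|\le2\|Z\|_2\|\cL Z\|_2$.
\end{lemma}

\begin{proof}
The map $\cA=[T,\cdot\,]$ sends the $(r+1)$th diagonal to the $r$th, and
$\cA^*=[T^*,\cdot\,]$. The map $[B,\cdot\,]$ is self-adjoint and preserves each
diagonal. Put $J_r=\mathrm{Im}\langle Z_r,\cA Z_{r+1}\rangle$, which tends to
zero as $r\to\infty$. Since $\cL=-(\cA+\cA^*)+[B,\cdot\,]$, we have
\[
\mathrm{Im}\langle Z_r,\cL Z\rangle=J_{r-1}-J_r .
\]
Summing over $r>s$ gives $|J_s|\le\|Z\|_2\|\cL Z\|_2$ for every $s$. Finally,
$\cV=i(\cA^*-\cA)$ gives $\mathrm{Re}\langle Z_0,\cV Z\rangle=J_{-1}+J_0$.
\end{proof}

\subsubsection{Cancellation of the Force}

The next lemma replaces the size $\lambda$ of the force by $\Delta$ when the
force is tested against an almost conserved operator.

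\begin{lemma}\label{lem:force}
If $\|Y\|_2\le1$ and $\|\cL Y\|_2\le\eta$, then
\begin{equation}
|\tr([v,B]Y)|\le C\sqrt{Ld}\,\big(\Delta+\lambda\sqrt\eta\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: decomposition by relative velocity.}
Fix a real smooth function $g$ with compact support in $(1/2,3/2)$ and
$\int g(t)t^{-2}dt=1$. For $|w|\le4$, a change of variables gives
$w=\int_{-8}^8\sgn(\mu)\,g(w/\mu)\,d\mu$. Since $\|\cV\|\le4$,
\begin{equation}\label{eq:decomp}
\tr([v,B]Y)=-\langle D,\cV Y\rangle
=-\int_{-8}^{8}\sgn(\mu)\,\langle D,g(\cV/\mu)Y\rangle\,d\mu .
\end{equation}
Fix $0<|\mu|\le8$ and write $\omega_\mu=\omega(1/|\mu|)$. For $n\ge0$ define
\[
g_n(t)=(t-1)^ng(t),\qquad Z^n=g_n(\cV/\mu)Y,
\]
where the superscript on $Z$ is an index. Then $\|Z^n\|_2\le C2^{-n}$.

\emph{Step 2: each $Z^n$ is almost conserved.}
We first show that
\begin{equation}\label{eq:comm}
\|[B,e^{itv}]\|\le4\,\omega(1+|t|),\qquad t\in\mathbb R .
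\end{equation}
Let $M=\lfloor1+|t|\rfloor$ and $\bar B(x)=M^{-1}\sum_{m=0}^{M-1}B(x+m)$. Then
$\|B-\bar B\|\le\omega(M)$ and $\|[v,\bar B]\|\le2\omega(M)/M$. Hence
$\|[B,e^{itv}]\|\le2\omega(M)+2|t|\omega(M)/M$, which proves \eqref{eq:comm}.

Write $g_n(t)=\int\hat g_n(s)e^{ist}ds$. The functions $g_n$ have a common
compact support and are bounded in $C^2$. By Cauchy--Schwarz and Plancherel,
$\int(1+|s|)|\hat g_n(s)|\,ds\le C$ uniformly in $n$. Moreover,
\[
Z^n=\int\hat g_n(s)\,e^{isv/\mu}\,Y\,e^{-isv/\mu}\,ds .
\]
The operator $v$ commutes with $T$, and
$\omega(1+|s/\mu|)\le(8+|s|)\omega_\mu$. So \eqref{eq:comm} yields
\begin{equation}\label{eq:LZ}
\|\cL Z^n\|_2\le C(\eta+\omega_\mu)\qquad\text{for all }n .
\end{equation}

\emph{Step 3: the main diagonal of $Z^0$ is small.}
By construction $\cV Z^n=\mu(Z^n+Z^{n+1})$. Lemma~\ref{lem:flux} and
\eqref{eq:LZ} give
\[
\tfrac12\big(\|Z^n_0\|_2^2-\|Z^{n+1}_0\|_2^2\big)
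\le\|Z^n_0\|_2^2+\mathrm{Re}\langle Z^n_0,Z^{n+1}_0\rangle
\le\frac{C2^{-n}}{|\mu|}(\eta+\omega_\mu).
\]
The left side telescopes, and $\|Z^n_0\|_2\to0$. Summing over $n$ gives
\begin{equation}\label{eq:diag}
\|Z^0_0\|_2^2\le C|\mu|^{-1}(\eta+\omega_\mu).
\end{equation}

\emph{Step 4: only short wavelengths of $D$ contribute.}
Let $\cT Y=TYT^*$. On momentum-space kernels $Y(k,k')$, the unitary $\cT$ is
multiplication by $e^{i\vartheta}$ with $\vartheta=k-k'$. The operator $\cV$ is
multiplication by $2\sin k-2\sin k'$, whose modulus is at most
$4|\sin(\vartheta/2)|$. Let $\Pi$ be the spectral projection of $\cT$ onto
$|\sin(\vartheta/2)|\ge|\mu|/8$. The support of $g$ implies $\Pi Z^0=Z^0$.
Since $\cT$ preserves each diagonal, $\Pi D$ is block diagonal. Therefore
$\langle D,Z^0\rangle=\langle\Pi D,Z^0_0\rangle$.

Take $M=\lceil16/|\mu|\rceil\le24/|\mu|$. On the range of $\Pi$,
\[
\Big|\frac1M\sum_{m=0}^{M-1}e^{im\vartheta}\Big|
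\le\frac{1}{M|\sin(\vartheta/2)|}\le\frac12 .
\]
Each $D-\cT^mD$ is supported on at most $4L$ sites. Consequently
\begin{equation}\label{eq:PiD}
\|\Pi D\|_2\le2\max_{0\le m<M}\|D-\cT^mD\|_2
\le4\sqrt{Ld}\;\omega(M)\le C\sqrt{Ld}\;\omega_\mu .
\end{equation}

\emph{Step 5: integration over $\mu$.}
Equations \eqref{eq:decomp}, \eqref{eq:diag} and \eqref{eq:PiD} give
\[
|\tr([v,B]Y)|\le C\sqrt{Ld}\int_0^8
\big(\omega_\mu^{3/2}+\omega_\mu\sqrt\eta\big)\,\mu^{-1/2}\,d\mu .
\]
Splitting the range at $\mu=1/L$ bounds the integral of the first term by
$C\Delta$, since $\beta\ne1/3$. The integral of the second term is at most
$C\lambda\sqrt\eta$, since $\beta<1/2$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:strip}}

Let $c_j=\langle\psi_j,G'\psi_j\rangle$, and assume that not all $c_j$ vanish.
Define
\[
X=\Big(\sum_j|c_j|^2\Big)^{-1/2}\sum_j\bar c_j\,|\psi_j\rangle\langle\psi_j| ,
\]
extended by zero to $\mathbb Z$. This operator commutes with $H$, has
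$\|X\|_2=1$, and has trace norm at most $\sqrt{Ld}$. It also satisfies
$\tr(XG')=\sqrt{Ld}\,\cN(G')$.

Choose a real cutoff $\chi$ that equals one on $[2R,L-1-2R]$, is supported in
$[R,L-1-R]$, and obeys $|\chi^{(n)}|\le CR^{-n}$ for $n\le2$. Put $Y=GX\chi$.
By \eqref{eq:strip}, $Gh=GH$ and $h\chi=H\chi$. Hence
\begin{equation}\label{eq:LY}
\cL Y=[h,G]X\chi+GX[h,\chi],\qquad \|Y\|_2\le C,\qquad\|\cL Y\|_2\le C/R .
\end{equation}

Let $\rho=(v-i\delta)^{-1}$. Then $\|\rho\|\le1/\delta$ and
$v\rho=1+i\delta\rho$. For any bounded operator $F$ we have
$[F,\rho]=\rho[v,F]\rho$. We now evaluate $\tr(\rho\,i\cL Y)$ in two ways.

First, Taylor's theorem gives $i[h,G]=G'v+O(R^{-2})$ in operator norm, and
likewise for $\chi$. We also have
\[
\|[\rho,G']\|\le C\delta^{-2}R^{-2},\qquad
\|[v\rho,G]\|\le C\delta^{-1}R^{-1}.
\]
Since $\chi G'=G'$ and $\chi'G=0$, it follows that
\[
\chi\rho\,i[h,G]+i[h,\chi]\rho G=G'+i\delta G'\rho+O(\delta^{-2}R^{-2})
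\]
in operator norm. By \eqref{eq:LY}, the trace of $X$ times the left side is
$\tr(\rho\,i\cL Y)$. The term $i\delta G'\rho$ is controlled by
\[
\|G'\rho\|_2^2\le Ld\,\|G'\|_\infty^2\int_0^{2\pi}
\frac{dk/2\pi}{4\sin^2k+\delta^2}\le\frac{Ld\,\|G'\|_\infty^2}{2\delta}.
\]
We obtain
\begin{equation}\label{eq:first}
\cN(G')\le\frac{|\tr(\rho\,\cL Y)|}{\sqrt{Ld}}
+\delta^{1/2}\|G'\|_\infty+C\delta^{-2}R^{-2}.
\end{equation}

Second, cyclicity of the trace and $[h,\rho]=[B,\rho]=\rho[v,B]\rho$ give
\[
\tr(\rho\,\cL Y)=-\tr\big([v,B]\,\rho Y\rho\big).
\]
Here $\|\rho Y\rho\|_2\le C\delta^{-2}$ and
$\|\cL(\rho Y\rho)\|_2\le C\delta^{-2}(R^{-1}+\lambda/\delta)$.
Lemma~\ref{lem:force}, applied to a multiple of $\rho Y\rho$, yields
\[
\frac{|\tr(\rho\,\cL Y)|}{\sqrt{Ld}}
\le C\delta^{-2}\Big(\Delta+\lambda\sqrt{R^{-1}+\lambda/\delta}\Big)
\le C\delta^{-5/2}\big(\Delta+R^{-3/2}\big).
\]
The last step uses $\lambda R^{-1/2}\le\lambda^{3/2}+R^{-3/2}$ and
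$\lambda^{3/2}\le\Delta$. Inserting this in \eqref{eq:first} proves
\eqref{eq:main}. \qed

\subsubsection{Horizontal Extent of the Eigenstates}

The Hamiltonian \eqref{eq:H} has the form \eqref{eq:strip} with $d=L$. The
matrix $B(x)$ contains the vertical hopping and the energies of column $x$. By
Lemma~\ref{lem:holder}, condition \eqref{eq:B} holds almost surely for large
$L$, with
\begin{equation}\label{eq:Delta}
\lambda=2\sigma L^{-2\beta},\qquad
\Delta\le C\big(L^{-3\beta}+L^{-(3\beta+1)/2}\big).
\end{equation}
The energies jump where the two ends of a row meet. This jump does not enter
\eqref{eq:B}, because Theorem~\ref{thm:strip} allows any boundary condition.

\begin{corollary}\label{cor:extent}
Let $\alpha>1$ and $0<\gamma<\min\{1,\,3(\alpha-1)/2\}$. Let $W_j$ be the
largest weight that $\psi_j$ places on $\lfloor L^\gamma\rfloor$ consecutive
columns. Then $N^{-1}\sum_jW_j\to0$ almost surely.
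\end{corollary}

\begin{proof}
Choose $\gamma/3<\beta<\min\{1/3,(\alpha-1)/2\}$ and put $w=L^\gamma$. By
\eqref{eq:Delta}, $w\Delta\to0$. Fix $\theta,\delta\in(0,1)$. For
$\theta/w\le|\xi|\le1/w$, take $R=1/|\xi|$ and $G=e^{i\xi x}\chi_0(x)$. Here
$\chi_0$ is a smooth cutoff with the required support, equal to one at distances
above $4R$ from the ends. Then $G'=i\xi e^{i\xi x}$ on all but $O(R)$ columns.
Equations \eqref{eq:N} and \eqref{eq:main} give
\[
\cN(e^{i\xi x})\le C\big[(R/L)^{1/2}+\delta^{1/2}
+\delta^{-5/2}(R\Delta+R^{-1/2})\big]=C\delta^{1/2}+o(1),
\]
uniformly in these $\xi$.

Esseen's inequality~\cite{Esseen} states that a probability law with
characteristic function $\varphi$ gives mass at most
$Cw\int_{|\xi|\le1/w}|\varphi(\xi)|\,d\xi$ to any interval of length $w$. Apply
it with $\varphi(\xi)=\langle\psi_j,e^{i\xi x}\psi_j\rangle$, noting that a
block of columns on the torus is a union of at most two intervals. Averaging
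over $j$ gives $\limsup N^{-1}\sum_jW_j\le C(\theta+\delta^{1/2})$. Let $\theta$
and $\delta$ tend to zero.
\end{proof}

\subsection{Results for SPEE and SPRE}

\subsubsection{Vertical Cut Results}

\begin{theorem}\label{thm:vertical}
Let $\alpha>5/3$, $\sigma>0$ and $0<q<\infty$. Let
$0<c<c_*=\frac1{12}\min\{3\alpha-5,\,1\}$. Almost surely, for all large $L$ and
every orthonormal eigenbasis of \eqref{eq:H},
\begin{equation}\label{eq:vertical}
\frac1N\sum_{j=1}^N\big[\ln2-S_q(P_j)\big]\le L^{-c}.
\end{equation}
\end{theorem}

\begin{proof}
Choose $1/3<\beta<\min\{1/2,(\alpha-1)/2\}$ and put
$\kappa=(3\beta-1)/2\in(0,1/4)$. By \eqref{eq:Delta}, $L\Delta\le CL^{-\kappa}$.
Set $\delta=L^{-\kappa/3}$ and $R=\delta L$. Let $G$ be the convolution of the
tent function
\[
\frac1L\max\Big\{0,\ \frac{L-1}2-3R-\Big|x-\frac{L-1}2\Big|\Big\}
\]
with a smooth probability density of scale $R$ supported in $[-R,R]$. This
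function satisfies the hypotheses of Theorem~\ref{thm:strip}, and
$\|G'\|_\infty\le1/L$.

Let $F=1$ on the left half and $F=-1$ on the right half. The difference $F-LG'$
is bounded by two and vanishes on all but $O(R)$ columns. So \eqref{eq:N} gives
$\cN(F-LG')\le C\delta^{1/2}$. Combining this with \eqref{eq:main},
\[
\cN(F)\le C\big[\delta^{1/2}+\delta^{-5/2}L^{-\kappa}+\delta^{-4}L^{-1/2}\big]
\le CL^{-\kappa/6}.
\]
Since $\langle\psi_j,F\psi_j\rangle=2P_j-1$, inequality \eqref{eq:pinsker} bounds
the left side of \eqref{eq:vertical} by $CL^{-\kappa/3}$. As $\beta$ approaches
its upper limit, $\kappa/3$ approaches $c_*$.
\end{proof}

Every term in \eqref{eq:vertical} is nonnegative. The mean entropy therefore
tends to $\ln2$ over \emph{any} set of at least $L^{2-c'}$ eigenstates with
$c'<c_*$. One may take, for example, the $\lceil L^{2-c'}\rceil$ levels nearest
the Fermi energy, which form a vanishing fraction of the spectrum.

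\subsubsection{Horizontal Cut Results}

The profile across the rows is governed by the limiting potential
\begin{equation}
f(t)=\sigma\sqrt{\frac{2}{\zeta(\alpha)}}\;\sum_{k\ge1}a_k\cos(2\pi kt+\phi_k).
\end{equation}
For $\alpha>1$ this series is almost surely a continuous function~\cite{Kahane}.
Lemma~\ref{lem:holder} and the orthogonality of the terms give
$\epsilon_{\lfloor Nt\rfloor}\to f(t)$ in $L^2(dt\,d\mathbb P)$.

Let $\nu(E)=K(\sqrt{1-E^2/16})/(2\pi^2)$, for $|E|<4$, be the density of states
of the clean square lattice. Here $K$ is the complete elliptic integral of the
first kind. The function $\nu$ is even and strictly decreasing on $(0,4)$. For
a window $I=[-E_0,E_0]$ with $0<E_0<4$, define
\begin{equation}
\Phi(u)=\int_I\nu(E-u)\,dE,\qquad
\bar Q=\frac{\int_0^{1/2}\Phi(f(t))\,dt}{\int_0^1\Phi(f(t))\,dt}.
\end{equation}
The denominator is positive, because $f$ vanishes somewhere and $\Phi(0)>0$. We
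write $\langle\cdot\rangle_I$ for the mean over eigenstates with $E_j\in I$, set
to zero if there are none, and $\E$ for the disorder average.

\begin{theorem}\label{thm:horizontal}
Let $\alpha>1$, $\sigma>0$ and $0<q<\infty$.

(a) The fraction of levels in $I$ tends in probability to $\int_0^1\Phi(f)\,dt$,
and $\langle Q_j\rangle_I\to\bar Q$ in probability. Moreover,
\begin{equation}
\limsup_{L\to\infty}\E\langle S_q(Q_j)\rangle_I
\le\ln2-2\min\{q,1\}\,\E\big(\bar Q-\tfrac12\big)^2<\ln2 .
\end{equation}

(b) For the mean over the whole spectrum,
\begin{equation}\label{eq:zeta}
\limsup_{L\to\infty}\E\,\frac1N\sum_jS_q(Q_j)\le\ln2-
\frac{2\min\{q,1\}\,\sigma^2}{4+\sigma^2}\,
\frac{(1-2^{-\alpha-2})\,\zeta(\alpha+2)}{\pi^2\,\zeta(\alpha)} .
\end{equation}
\end{theorem}

\begin{proof}
(a) Label the sites by $n=x+Ly$. Neighbors on the torus have labels differing by
at most $L$ modulo $N$. By \eqref{eq:holder}, their energies differ by
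$O(L^{-\beta})$. Each moment of the spectral measure of $H-\epsilon_n$ at site
$n$ is a finite sum over closed walks. It therefore converges to the
corresponding moment of $\nu$, uniformly in $n$. The law $\nu$ has compact
support and no atoms, so the distribution functions converge uniformly as well.
Thus
\[
\sum_{E_j\in I}|\psi_j(n)|^2=\Phi(\epsilon_n)+o(1)
\]
uniformly in $n$. Sum over all $n$, and over the lower half $n<N/2$. Since
$\Phi$ is bounded and uniformly continuous, the two stated limits follow. The
first inequality follows from \eqref{eq:pinsker}, Jensen's inequality and
bounded convergence.

Suppose that $\bar Q=1/2$ almost surely. The law of $f$ is invariant under
translations. Hence, almost surely, $\int_\tau^{\tau+1/2}\Phi(f)\,dt$ has the
same value for all rational $\tau$, and so for all $\tau$. Differentiation gives
$\Phi(f(0))=\Phi(f(1/2))$ almost surely.

Write $f(0)=f_e+f_o$ and $f(1/2)=f_e-f_o$, where $f_e$ and $f_o$ are the
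independent sums over even and odd $k$. In each sum, the first term ranges over
an interval around zero, and the independent remainder is arbitrarily small with
positive probability. So the support of $(f_e,f_o)$ contains a neighborhood of
the origin, and $\Phi$ must be constant near zero. This is impossible, because
the monotonicity of $\nu$ gives $\Phi(u)<\Phi(0)$ for small $u\ne0$.

(b) Let $m_N=N^{-1}\sum_{n<N/2}\epsilon_n$. Taking traces and using $\tr H=0$,
\[
\frac1N\sum_jE_j\big(Q_j-\tfrac12\big)=m_N,\qquad
\frac1N\sum_jE_j^2=4+\sigma^2 .
\]
Cauchy--Schwarz gives $N^{-1}\sum_j(Q_j-\frac12)^2\ge m_N^2/(4+\sigma^2)$. In
$L^2(\mathbb P)$,
\[
m_N\to\int_0^{1/2}f\,dt
=-\frac{\sigma}{\pi}\sqrt{\frac2{\zeta(\alpha)}}
\sum_{k\ \mathrm{odd}}k^{-1-\alpha/2}\sin\phi_k .
\]
Hence $\E m_N^2\to\sigma^2(1-2^{-\alpha-2})\zeta(\alpha+2)/[\pi^2\zeta(\alpha)]$.
Now apply \eqref{eq:pinsker}.
\end{proof}

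For $\sigma=1$ and $\alpha=4$, the bound \eqref{eq:zeta} on the SPEE is
$\ln2-3/80\approx0.656$. Ref.~\cite{Pouranvari} quotes a plateau near $0.63$ for
this cut. That value refers to the Fermi level rather than the whole spectrum,
so the comparison is only indicative.

\subsubsection{Dependence on $q$ and the Point $\alpha=2$}

Theorem~\ref{thm:vertical} holds for every $q$. For any $q$ and $q'$, the
vertical-cut difference $S_q(P_j)-S_{q'}(P_j)$ therefore tends to zero
throughout $\alpha>5/3$, on average over any of the sets of states described
after that theorem. This range contains $\alpha=2$ in its interior. Any feature
that these averages show at $\alpha=2$ is thus a finite-size effect.

Together, Theorems~\ref{thm:vertical} and~\ref{thm:horizontal} prove the
anisotropy for all $\alpha>5/3$. In every fixed window $I$ around the band
center, the averaged entanglement is maximal across the vertical cut and
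strictly smaller across the horizontal cut.

\section{Conclusion}\label{sec:conclusion}

For fully correlated disorder, we have shown that the vertical-cut SPEE and SPRE
equal $\ln2$ in the thermodynamic limit whenever $\alpha>5/3$. The
horizontal-cut entropies remain below $\ln2$ for every $\alpha>1$. The first
result follows from a deterministic estimate that ignores the transverse
dynamics, so it also applies to other layered systems satisfying \eqref{eq:B}.

Three questions remain open. First, we do not claim that $5/3$ is the exact
threshold. The one-dimensional length $N^{\alpha-1}$ exceeds the row length
already for $\alpha>3/2$, which suggests, but does not prove, that
Theorem~\ref{thm:vertical} extends further. Second, we have only an upper bound
for the horizontal cut, and we do not exclude a change in its behavior at
$\alpha=2$. Third, our theorems concern averages over many levels and do not
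control the single eigenstate closest to the Fermi energy.

\section*{Data Availability Statement}
This work is analytical, and no data were generated.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{Abrahams} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V.
Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{OpenAI} OpenAI, \emph{Pure-Point Spectrum for the Two-Dimensional
Anderson Model at Every Positive Disorder}, preprint (2026),
github.com/openai/math.
\bibitem{Jia} X. Jia, A. R. Subramaniam, I. A. Gruzberg, and S. Chakravarty,
Phys. Rev. B \textbf{77}, 014208 (2008).
\bibitem{dML} F. A. B. F. de Moura and M. L. Lyra, Phys. Rev. Lett. \textbf{81},
3735 (1998).
\bibitem{Kantelhardt} J. W. Kantelhardt, S. Russ, A. Bunde, S. Havlin, and I.
Webman, Phys. Rev. Lett. \textbf{84}, 198 (2000).
\bibitem{Pires} J. P. Santos Pires, N. A. Khan, J. M. Viana Parente Lopes, and
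J. M. B. Lopes dos Santos, \emph{Global Delocalization Transition in the de
Moura--Lyra Model}, arXiv:1903.02335 (2019).
\bibitem{dM2D} F. A. B. F. de Moura, M. D. Coutinho-Filho, M. L. Lyra, and E. P.
Raposo, Europhys. Lett. \textbf{66}, 585 (2004).
\bibitem{Pouranvari} M. Pouranvari, \emph{Directional Localization in Disordered
2D Tight-Binding Systems: Insights from Single Particle Entanglement Measures},
arXiv:2503.08194 (2025).
\bibitem{SSW} W. Schlag, C. Shubin, and T. Wolff, J. Anal. Math. \textbf{88}, 173
(2002).
\bibitem{Chen} T. Chen, J. Stat. Phys. \textbf{120}, 279 (2005).
\bibitem{LaiYang} X. Lai and F. Yang, \emph{Localization Lengths for
Two-Dimensional Random Band Matrices: Exponential Lower Bounds},
arXiv:2609.24426 (2026).
\bibitem{MS} T. McKenzie and M. Sabri, Commun. Math. Phys. \textbf{403}, 1477
(2023); arXiv:2208.12685.
\bibitem{BDMY} A. Black, D. Damanik, T. Malinovitch, and G. Young,
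\emph{Directional Ballistic Transport for Partially Periodic Schr\"odinger
Operators}, arXiv:2311.08612 (2023).
\bibitem{Denisov} S. A. Denisov, J. Approx. Theory \textbf{158}, 194 (2009).
\bibitem{Kato} T. Kato, Studia Math. \textbf{31}, 535 (1968).
\bibitem{PV} F. Planchon and L. Vega, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42},
261 (2009).
\bibitem{CET} P. Constantin, W. E, and E. S. Titi, Commun. Math. Phys.
\textbf{165}, 207 (1994).
\bibitem{vEH} T. van Erven and P. Harremo\"es, IEEE Trans. Inf. Theory
\textbf{60}, 3797 (2014).
\bibitem{Esseen} C. G. Esseen, Z. Wahrscheinlichkeitstheorie verw. Geb.
\textbf{5}, 210 (1966).
\bibitem{Kahane} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed.
(Cambridge University Press, 1985), Chap. 7.
\end{thebibliography}

\end{document}
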